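# Cancellation Laws for Polynomial-Time Isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardinals can be divided by a positive integer without the axiom of choice, and so can recursive equivalence types. We settle the corresponding question for polynomial-time isomorphism: for each $k\ge 2$, the implication $kA\cong kB\Rightarrow A\cong B$ holds for all sets $A,B$ if and only if $\mathrm P=\mathrm{PSPACE}$. Both directions come from general theorems. Every implication between equations of disjoint sums that is true by counting can be witnessed in polynomial space. For a large class of these implications, including division, producing a witness is PSPACE-hard.

## 1 Introduction

We study when an efficient bijection between two disjoint sums yields an efficient bijection between their summands. The basic case is division. We are given a bijection between $k$ copies of $A$ and $k$ copies of $B$, and we want one between $A$ and $B$.

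The question arises in three settings:

- In set theory without choice, division is possible by theorems of Bernstein, Lindenbaum and Tarski [Tar49].
- In computability theory, it is possible by a theorem of Friedberg [Fri61].
- In combinatorics, one asks when a bijective proof of an identity can be converted into a bijective proof of its consequences [FP95].

We answer it for the polynomial-time isomorphisms of Berman and Hartmanis [BH77]. We know of no earlier answer for arbitrary sets.

### 1.1 Overview of Results

For $A,B\subseteq\mathbb N$, write $A\cong B$ if some permutation of $\mathbb N$ maps $A$ onto $B$ and is computable, together with its inverse, in polynomial time. Numbers are written in binary. The disjoint sum is
$$A\oplus B=\{2a: a\in A\}\cup\{2b+1:b\in B\},$$
and $kA$ is the sum of $k$ copies of $A$.

A *law* is an implication from finitely many equations between sums to one more such equation. It is *valid for counting* if it holds in $\mathbb N\cup\{\infty\}$. It is *valid in polynomial time* if it holds for subsets of $\mathbb N$, with $+$ read as $\oplus$ and $=$ as $\cong$.

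**Theorem 1.** *Let $k\ge2$. The following are equivalent.*

1. $\mathrm P=\mathrm{PSPACE}$.
2. *Every law valid for counting is valid in polynomial time.*
3. *$kA\cong kB$ implies $A\cong B$, for all decidable sets $A,B$.*

*In (3), division may be replaced by any law that is valid for counting, finitary and not integral.*

A law is *finitary* if its hypotheses have a solution in $\mathbb N$ in which no side of a hypothesis is zero. It is *integral* if it holds in every abelian group.

Theorem 1 rests on an unconditional result. Bijections witnessing the hypotheses of a law form a graph, which we call a *wiring*. A *solution* of the wiring is a bijection between the two sides of the conclusion that stays inside the connected components. A bijection is *polynomially balanced* if the sizes of its input and output are each bounded by a polynomial in the other. The remaining terms below are defined in Section 3.

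**Theorem 2.** *Let $\Lambda$ be a law valid for counting.*

1. *Every feasible standard wiring for $\Lambda$ has a polynomially balanced solution $h$ such that $h$ and $h^{-1}$ are computable in polynomial space.*
2. *If $\Lambda$ is finitary and not integral, there is a feasible standard wiring for $\Lambda$ such that $\mathrm{PSPACE}\subseteq\mathrm P^h$ for every polynomially balanced solution $h$.*

Sections 2 and 3 set up laws and wirings. Section 4 proves the upper bound. Section 5 proves the lower bound and derives Theorem 1. Section 6 treats two other models of computation, and Section 7 compares our results with earlier work.

## 2 Sums and Laws

The *size* $|n|$ of a number or string is the larger of 2 and its binary length. Every polynomial bound can therefore be written as $|n|^c$.

Fix a finite set $X$ of variables. A *term* is a non-zero vector $t\in\mathbb N^X$, written $\sum_x t_x\,x$. A *law* has the form
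$$\Lambda:\qquad u_1=v_1\ \wedge\ \cdots\ \wedge\ u_r=v_r\ \Longrightarrow\ u=v .$$
The letter $\rho$ will index the hypotheses.

For a family $A=(A_x)_{x\in X}$ of subsets of $\mathbb N$, let $t(A)$ be the disjoint sum containing $t_x$ copies of each $A_x$. Up to $\cong$, the order and bracketing of the summands do not matter.

A law is integral exactly when $u-v$ is an integer combination of the vectors $u_\rho-v_\rho$. For the non-trivial direction, evaluate the law in the quotient of $\mathbb Z^X$ by these vectors.

**Examples.** The following laws are valid for counting, finitary and not integral.

| Name | Law | Finite solution | Fails in |
|---|---|---|---|
| Division ($k\ge 2$) | $kx=ky\Rightarrow x=y$ | $x=y=1$ | $\mathbb Z/k$ |
| Absorption | $x+2y=x\Rightarrow x+y=x$ | $x=1,\ y=0$ | $\mathbb Z/2$ |
| Cantor–Bernstein | $x=y+z\wedge y=x+w\Rightarrow x=y$ | $x=y=1,\ z=w=0$ | $\mathbb Z$ |

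### 2.1 An aside: Counting is necessary

Every law valid in polynomial time is valid for counting. To see this, represent $m\in\mathbb N$ by $\{0,\dots,m-1\}$ and $\infty$ by the even numbers.

A sum of such sets is either finite, or ultimately periodic, infinite and co-infinite. Any two such sums of the same cardinality are isomorphic: match the sets in increasing order, and likewise their complements. Conversely, isomorphic sets have the same cardinality. So a counterexample in $\mathbb N\cup\{\infty\}$ gives a counterexample among sets.

Statement (2) of Theorem 1 thus says that the two notions of validity coincide.

## 3 Wirings

Let $V$ be a set of *vertices*, each with a *sort* in $X$. For a term $t$ and $W\subseteq V$, the set of *$t$-slots over $W$* is
$$S_t(W)=\{(a,i): a\in W,\ 0\le i<t_{\mathrm{sort}(a)}\}.$$
For finite $W$, we write $t(W)$ for its cardinality. Slots belonging to different sides or different equations of $\Lambda$ are regarded as distinct. The size of a slot is the size of its vertex.

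**Definition 1.** A *wiring* for $\Lambda$ is such a set $V$ together with bijections
$$f_\rho:S_{u_\rho}(V)\to S_{v_\rho}(V)\qquad(1\le\rho\le r).$$
Each pair $(s,f_\rho(s))$ is a *$\rho$-link*, and is viewed as an undirected edge between the underlying vertices. A set of vertices is *closed* if it is a union of connected components. A *solution* is a bijection $h:S_u(V)\to S_v(V)$ such that $s$ and $h(s)$ always lie over the same component.

The degrees of this graph are bounded by a constant depending only on $\Lambda$.

**Definition 2.** A wiring is *feasible* if its vertices form a polynomial-time decidable set of strings, and the sorts and the maps $f_\rho^{\pm1}$ are computable in polynomial time. It is *standard* if $V=X\times\mathbb N$, where $(x,n)$ has sort $x$ and size $|n|$.

In a standard wiring, any bracketing of $t$ identifies $S_t(V)$ with $\mathbb N$, in polynomial time in both directions. A family $A$ corresponds to the set $U=\{(x,n):n\in A_x\}$, and $t(A)$ corresponds to $S_t(U)$. Unfolding the definitions gives two equivalences.

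- The family $A$ satisfies the hypotheses of $\Lambda$ if and only if $U$ is closed in some feasible standard wiring.
- It satisfies the conclusion if and only if some bijection $S_u(V)\to S_v(V)$, computable in polynomial time in both directions, maps $S_u(U)$ onto $S_v(U)$.

A solution maps $S_u(U)$ onto $S_v(U)$ for every closed set $U$.

**Lemma 1.** *Every feasible wiring is a closed subset of a feasible wiring that becomes standard after a renaming of vertices. The renaming and its inverse are computable in polynomial time.*

*Proof.* Since terms are non-zero, the identifications $S_{u_\rho}(X\times\mathbb N)\cong\mathbb N\cong S_{v_\rho}(X\times\mathbb N)$ give a feasible standard wiring. Take its disjoint union with the given wiring.

After numbering strings and applying a pairing function, the vertices of sort $x$ form a set $E\sqcup(\mathbb N\times\mathbb N)$, where $E\subseteq \mathbb N$ is decidable in polynomial time. Map this set bijectively to $\mathbb N\times\mathbb N$ as follows. Send $n\in E$ to $(n,0)$. Send $(n,m)$ to $(n,m+1)$ if $n\in E$, and to $(n,m)$ otherwise. A final use of the pairing function gives the renaming. ∎

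## 4 Solutions in Polynomial Space

Throughout this section, $\Lambda$ is valid for counting and a feasible standard wiring is fixed. We prove Theorem 2(1) in four steps.

- We discard irrelevant variables, so that every vertex is near both a $u$-slot and a $v$-slot.
- We bound the imbalance of a finite set of vertices by the size of its boundary.
- We deduce that any imbalance among small vertices can be made up using polynomially larger ones.
- We exhaust the slots by balanced finite sets, and match the successive differences in order.

### 4.1 Reduction to relevant variables

For a term $t$, let $\mathrm{cl}(t)$ be the least set $Y\supseteq\operatorname{supp}t$ such that, for each $\rho$,
$$\operatorname{supp}u_\rho\subseteq Y\iff\operatorname{supp}v_\rho\subseteq Y .$$

Assign $0$ to the variables in $\mathrm{cl}(u)$ and $\infty$ to the others. Every hypothesis becomes $0=0$ or $\infty=\infty$, and $u$ becomes $0$. Hence $v$ becomes $0$, which gives $\mathrm{cl}(v)\subseteq\mathrm{cl}(u)$. By symmetry the two sets are equal. Call this set $Y$.

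Delete the variables outside $Y$, the vertices of those sorts, and the hypotheses mentioning those variables. A deleted hypothesis mentions a deleted variable on both sides. Any assignment satisfying the remaining hypotheses therefore extends, by the value $\infty$, to one satisfying all of them. So the smaller law is still valid for counting.

The $u$-slots and $v$-slots are unchanged, and components have only become smaller. It therefore suffices to solve the smaller wiring. We may thus assume that
$$\mathrm{cl}(u)=\mathrm{cl}(v)=X .$$
Put $e=|X|$.

**Lemma 2.** *Every vertex is within distance $e$ of a vertex with a $u$-slot, and within distance $e$ of a vertex with a $v$-slot.*

*Proof.* The set $X=\mathrm{cl}(u)$ is obtained from $\operatorname{supp}u$ in at most $e$ steps. Each step adds the variables on one side of a hypothesis whose other side is already included. Every vertex of a newly added sort has a slot on the first side, so it is linked to a vertex of an earlier sort. Induction gives the claim for $u$, and the same argument applies to $v$. ∎

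### 4.2 Imbalance and boundary

For $W\subseteq V$, let $\partial W$ be the set of vertices outside $W$ that are adjacent to $W$.

**Lemma 3.** *There is an integer $C\ge1$ such that $|u(W)-v(W)|\le C\,|\partial W|$ for every finite $W\subseteq V$.*

*Proof.* The non-negative real solutions of the hypotheses form a rational polyhedral cone. This cone is generated by vectors in $\mathbb N^X$, so $v-u$ vanishes on it. By Farkas' lemma,
$$v-u=\sum_\rho\lambda_\rho(u_\rho-v_\rho)+\nu$$
for some real numbers $\lambda_\rho$ and some vector $\nu\ge0$. Evaluating at the vector that counts the vertices of each sort in $W$ gives
$$u(W)-v(W)\le\sum_\rho|\lambda_\rho|\,\bigl|u_\rho(W)-v_\rho(W)\bigr| .$$

A $\rho$-link with both ends in $W$ contributes equally to $u_\rho(W)$ and $v_\rho(W)$. Hence $|u_\rho(W)-v_\rho(W)|$ is at most the number of $\rho$-links between $W$ and $\partial W$. Since degrees are bounded, this is $O(|\partial W|)$. Exchanging $u$ and $v$ gives the other inequality. ∎

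### 4.3 Levels and blocks

Choose an integer $c\ge2$ such that $|f_\rho^{\pm1}(s)|\le|s|^c$ for all $\rho$ and $s$. For $j\ge0$, let $V_j$ be the finite set of vertices of size at most $2^{c^j}$.

The *level* of a vertex is the least $j$ for which it lies in $V_j$. Levels of adjacent vertices differ by at most one. A *$j$-block* is a connected component of the graph induced on $V_j$.

**Lemma 4.** *There is an integer $R\ge1$ such that, for every $j\ge0$ and every $(j+R)$-block $K$,*
$$u(K\cap V_j)\le v(K)\qquad\text{and}\qquad v(K\cap V_j)\le u(K).$$

*Proof.* Let $B$ bound the number of vertices in a ball of radius $e$, and put $R=4e+BC$. By symmetry it is enough to prove the first inequality.

Write $K_l=K\cap V_l$, and let $n_l$ be the number of vertices of $K$ of level $l$. Let
$$I=\{l: j+e<l\le j+R-e\}.$$
Choose $i$ so that $i+1\in I$ and $n:=n_{i+1}$ is the least of the numbers $n_l$ with $l\in I$.

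Every vertex of $\partial K_i$ lies in $K$ and has level $i+1$. Lemma 3 therefore gives
$$u(K_i)\le v(K_i)+Cn. \tag{1}$$

Now take a vertex of $K$ of level $l\in I$. The ball of radius $e$ around it has all its levels in $(j,j+R]$, so it lies in $K\setminus K_j$. We apply Lemma 2 in two cases.

- If $l\le i-e$, the ball lies in $K_i\setminus K_j$ and contains a vertex with a $u$-slot.
- If $l>i+e$, the ball lies in $K\setminus K_i$ and contains a vertex with a $v$-slot.

These cases cover at least $|I|-2e=BC$ levels, and each of these levels has at least $n$ vertices. Any one vertex lies in at most $B$ of the balls. Hence
$$u(K_i\setminus K_j)+v(K\setminus K_i)\ge Cn. \tag{2}$$

Combining (1) and (2),
$$u(K_j)=u(K_i)-u(K_i\setminus K_j)\le v(K_i)+v(K\setminus K_i)=v(K).\qquad∎$$

### 4.4 The solution

*Proof of Theorem 2(1).* Order the slots $((x,n),i)$ first by $n$ and then by $(x,i)$. Slots of lower level come earlier in this order.

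For $j\ge0$ and each $(j+1)R$-block $K$, put
$$m=\max\{u(K\cap V_{jR}),\ v(K\cap V_{jR})\}.$$
By Lemma 4, there are at least $m$ $u$-slots and at least $m$ $v$-slots over $K$. Select the first $m$ of each. Let $T_j$ be the set of slots selected in all the $(j+1)R$-blocks, and put $T_{-1}=\varnothing$.

The set $T_j$ contains all $u$-slots and $v$-slots over $V_{jR}$, and all its members lie over $V_{(j+1)R}$. So the sets $T_j$ increase and exhaust the $u$-slots and $v$-slots.

Fix a $(j+1)R$-block $K$. By construction, $T_j$ has equally many $u$-slots and $v$-slots over $K$. So does $T_{j-1}$, because $K\cap V_{jR}$ is a union of $jR$-blocks. We can therefore match the $u$-slots and $v$-slots of $T_j\setminus T_{j-1}$ over $K$ in increasing order. Doing this for all $j$ and $K$ defines a solution $h$.

It remains to bound the complexity. The set $T_0$ is finite. If $s\in T_j\setminus T_{j-1}$ with $j\ge1$, then $s$ does not lie over $V_{(j-1)R}$, so $|s|>2^{c^{(j-1)R}}$. Every vertex of $V_{(j+1)R}$ therefore has size at most $|s|^{c^{2R}}$. This applies whether $s$ is a $u$-slot or a $v$-slot, so $h$ is polynomially balanced.

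Connectivity in the graph induced on vertices of polynomially bounded size is decidable in polynomial space [Sav70]. Counting the slots over a block, testing membership in $T_j$, and finding the slot of a given rank are then also possible in polynomial space, by enumeration. Given $s$, we try $j=0,1,\dots$ until $s\in T_j$, and then find its partner by rank. This computes both $h$ and $h^{-1}$. ∎

## 5 Hardness

Throughout this section, $\Lambda$ is valid for counting, finitary and not integral. It has at least one hypothesis, since otherwise validity would give $u=v$.

- We build gadgets in which a polynomial-space computation decides how finitely many infinite rays are attached to a finite core.
- From any polynomially balanced solution we read off an integer flux along each ray, using polynomially many evaluations.
- Since $\Lambda$ is not integral, these fluxes cannot be consistent with every possible attachment. They therefore exclude one possible result of the computation.
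- Excluding one result is enough to decide PSPACE.

We begin with two auxiliary lemmas, both proved by known methods.

### 5.1 Excluding one answer

The first uses the pruning argument from the theory of membership-comparable sets [BKS95, Ogi95].

**Lemma 5.** *Let $\Gamma$ be a finite set with $M\ge2$ elements. There is a function $g$ from strings to $\Gamma$, computable in polynomial space, with the following property. If a function $E$ from strings to $\Gamma$ satisfies $E(q)\ne g(q)$ for all but finitely many $q$, then $\mathrm{PSPACE}\subseteq \mathrm P^E$.*

*Proof.* Suppose $q$ encodes closed quantified Boolean formulas $\psi_1,\dots,\psi_m$ and distinct vectors $b_\gamma\in\{0,1\}^m$, one for each $\gamma\in\Gamma$. Put $g(q)=\gamma$ if $b_\gamma$ is the vector of truth values of the formulas. In all other cases let $g(q)$ be a fixed element of $\Gamma$. After correcting finitely many values, we may assume that $E(q)\ne g(q)$ for every $q$.

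Given $m\le2M$ formulas, start with all $2^m$ candidate truth vectors. While at least $M$ remain, choose $M$ of them, form the corresponding $q$, and delete $b_{E(q)}$. The true vector is never deleted.

After a constant number of queries, fewer than $M$ candidates remain. They can be distinguished by fewer than $M$ coordinates: repeatedly add a coordinate separating two candidates not yet separated. Thus we find fewer than $M$ of the formulas whose values determine all $m$ values, through an explicit table.

We now decide the truth of a closed prenex formula, which is a PSPACE-complete problem [SM73]. Maintain a list of at most $M$ formulas and a table expressing the answer in terms of their values. In each round, evaluate the quantifier-free formulas, replace each other formula by its two instances at the outermost variable, and prune the list as above. Formulas never grow, and each round removes one quantifier from every surviving formula. The procedure takes polynomial time. ∎

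### 5.2 Computations as permutations

The second lemma uses the tour of a configuration tree, as in the reversible simulation of Lange, McKenzie and Tapp [LMT00].

**Lemma 6.** *Let $\Gamma$ be a finite group and let $g$ be a function from strings to $\Gamma$, computable in polynomial space. For each $q$ there are a set $D_q$ of strings of polynomial length, a point $d_q\in D_q$, a permutation $\pi_q$ of $D_q$, and a labelling $w_q:D_q\to\Gamma$, such that:*

1. *membership in $D_q$, the point $d_q$, and the maps $\pi_q^{\pm1}$ and $w_q$ are computable in polynomial time, uniformly in $q$;*
2. *on the cycle of $\pi_q$ through $d_q$, one point has label $g(q)$ and all the others have the identity label.*

*Proof.* Take a deterministic one-tape machine that uses at most $p(|q|)$ cells, for a polynomial $p$, and halts in a state naming $g(q)$. Number its instructions $1,\dots,m$. Let $D_q$ consist of the pairs $(z,i)$, where $z$ is any configuration on $p(|q|)$ cells and $0\le i\le m$.

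Let $\alpha$ exchange $(z,0)$ with $(z',i)$ whenever instruction $i$ leads from $z$ to $z'$, and fix all other points. A configuration has at most one successor, and at most one predecessor under each instruction, so $\alpha$ is a well-defined involution. Let $\beta(z,i)=(z,\,i+1\bmod (m+1))$, and put $\pi_q=\beta\alpha$.

Let $d_q=(z_0,0)$, where $z_0$ is the initial configuration. For a halting configuration $z$, label $(z,0)$ by its output. Label all other points by the identity.

In the configuration graph, the weakly connected component of $z_0$ is a tree with exactly one halting configuration. The permutation $\beta$ has one cycle for each vertex of this tree. Multiply it by the transpositions of $\alpha$ belonging to the tree, one at a time. Each joins two different cycles and merges them. So all the points over the tree form a single cycle of $\pi_q$, which proves (2). Part (1) is immediate from the construction. ∎

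### 5.3 The gadgets

A $u_\rho$-slot has *kind* $(\rho,+)$, and a $v_\rho$-slot has the *opposite* kind $(\rho,-)$. To specify a wiring is to pair off all these slots into pairs of opposite kinds.

**Cells.** Since $\Lambda$ is finitary, there is a finite wiring $F$ with at least one $\rho$-link for every $\rho$. Since $\Lambda$ is valid for counting,
$$u(F)=v(F). \tag{3}$$
A *$\rho$-cell* is a copy of $F$ with one fixed $\rho$-link removed. It has two free slots, of kinds $(\rho,+)$ and $(\rho,-)$.

**The core.** The *core* is the disjoint union of the following *pieces*:

- for each $x\in X$, one vertex of sort $x$, with no links;
- for each $\rho$, one $\rho$-cell.

The free slots of these pieces, of kinds $(\rho,\pm)$, are the *terminals*. Each kind occurs among the terminals of at least two pieces, namely a cell and a single vertex.

Let $\Gamma$ be the group of kind-preserving permutations of the terminals. It has at least two elements. Take $g$ from Lemma 5, and $D_q,d_q,\pi_q,w_q$ from Lemma 6.

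For a terminal $\tau$ of kind $(\rho,\varepsilon)$, a *cell for $\tau$* is a $\rho$-cell. We call its free slot of kind $(\rho,\varepsilon)$ its *back* and the other its *front*. The notation $Z\to Z'$ means that the front of $Z$ is linked to the back of the cell $Z'$, or to $Z'$ itself if $Z'$ is a terminal.

**The gadget $G_q$.** Take a copy of the core. For each terminal $\tau$, add cells for $\tau$ named $L(\tau,j)$, for $j\in\mathbb N$, and $P(\tau,d)$, for $d\in D_q$. Link them as follows:
$$
\begin{aligned}
L(\tau,j+1)&\to L(\tau,j),\\
L(\tau,0)&\to P(\tau,d_q),\\
P(\tau,d)&\to P\bigl(w_q(d)\tau,\ \pi_q(d)\bigr) &&\text{if }\pi_q(d)\ne d_q,\\
P(\tau,d)&\to \text{the terminal }w_q(d)\tau &&\text{if }\pi_q(d)=d_q.
\end{aligned}
$$

The map $(\tau,d)\mapsto(w_q(d)\tau,\pi_q(d))$ is a kind-preserving permutation. Hence every free slot is used exactly once, and $G_q$ is a wiring.

The cells $L(\tau,j)$ form the *ray* $\tau$. Following the arrows from this ray, we go once round the cycle through $d_q$. By Lemma 6, we arrive at the terminal $g(q)\tau$.

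For a piece $Q$, let the *class* $K(q,Q)$ consist of the copy of $Q$ in $G_q$ and all the cells from which the arrows lead to one of its terminals. Classes are closed and pairwise disjoint. The class $K(q,Q)$ contains ray $\tau$ exactly when $g(q)\tau$ is a terminal of $Q$.

**Names.** The name of a vertex records $q$, its cell or piece, and its position there. We write $j$ in unary, and give all vertices of one cell names of equal length. The disjoint union of the $G_q$ is then a feasible wiring, with two further properties:

- for some constant $a$, all vertices of $G_q$ outside the rays have size at most $|q|^a$;
- the vertices on the rays of $G_q$ of size at most $N$ can be listed in time polynomial in $N$ and $|q|$.

Let $\mathcal W$ be the extension of this wiring given by Lemma 1. We keep the present names while working with $\mathcal W$. The renaming that makes it standard preserves polynomial time and polynomial balance.

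### 5.4 Solutions exclude an answer

For $\gamma\in\Gamma$, consider the following system in unknowns $\varphi_\tau$, one for each terminal:
$$\sum_{\tau\,:\ \gamma\tau\text{ is a terminal of }Q}\varphi_\tau\;=\;v(Q)-u(Q)\qquad\text{for every piece }Q. \tag{$*_\gamma$}$$

**Lemma 7.** *No integer vector $\varphi$ satisfies $(*_\gamma)$ for every $\gamma\in\Gamma$.*

*Proof.* Suppose $\varphi$ does. Let $\tau\ne\tau'$ have the same kind. Choose $\gamma$ sending them into different pieces, and let $\gamma'$ be $\gamma$ with these two values exchanged. Comparing the equations of $(*_\gamma)$ and $(*_{\gamma'})$ for the piece containing $\gamma\tau$ gives $\varphi_\tau=\varphi_{\tau'}$. So $\varphi_\tau$ depends only on the kind of $\tau$.

By (3), the equation for the $\rho$-cell says that the values on the kinds $(\rho,+)$ and $(\rho,-)$ sum to zero. Call them $\lambda_\rho$ and $-\lambda_\rho$. The equation for the vertex of sort $x$ now reads
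$$\sum_\rho\lambda_\rho\,(u_\rho-v_\rho)_x=(v-u)_x .$$
This holds for every $x$, so $\Lambda$ is integral, a contradiction. ∎

Say that a bijection $h:S_u(\mathcal W)\to S_v(\mathcal W)$ *respects* a class $K$ if it maps $S_u(K)$ onto $S_v(K)$.

**Proposition 1.** *If $h$ is polynomially balanced and respects all but finitely many classes, then $\mathrm{PSPACE}\subseteq\mathrm P^h$.*

*Proof.* Choose an integer $b\ge1$ with $|h(s)|\le|s|^b$ and $|s|\le|h(s)|^b$ for all $s$. Given $q$, put $N=|q|^{ab}$. For a $u$-slot $s$, define
$$\delta(s)=\bigl[\,|h(s)|\le N\,\bigr]-\bigl[\,|s|\le N\,\bigr],$$
where a bracket is 1 if its condition holds and 0 otherwise.

If $|s|>N^b$, both brackets are 0. If $s$ lies in $G_q$ but outside its rays, both are 1. In either case $\delta(s)=0$.

Let $\varphi_\tau$ be the sum of $\delta(s)$ over the $u$-slots on ray $\tau$ of $G_q$. Only slots of size at most $N^b$ contribute, so $\varphi$ can be computed from $q$ in polynomial time with oracle $h$.

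Suppose $h$ respects $K=K(q,Q)$, and let $K_{\le N}$ be the set of its vertices of size at most $N$. Then
$$\sum_{\tau\,:\ g(q)\tau\text{ is a terminal of }Q}\varphi_\tau=\sum_{s\in S_u(K)}\delta(s)=v(K_{\le N})-u(K_{\le N}).$$
The set $K_{\le N}$ consists of $Q$ and finitely many whole cells. By (3), the right-hand side equals $v(Q)-u(Q)$.

So for all but finitely many $q$, the vector $\varphi$ satisfies $(*_{g(q)})$. By Lemma 7, it violates $(*_\gamma)$ for some $\gamma$. Let $E(q)$ be the first such $\gamma$ in a fixed order. Then $E$ is computable in polynomial time from $h$, and $E(q)\ne g(q)$ for all but finitely many $q$. Lemma 5 completes the proof. ∎

A solution respects every class, since classes are closed. Proposition 1 therefore proves Theorem 2(2).

### 5.5 Main result

An isomorphism between two particular sets need not be a solution of the wiring. We deal with this by diagonalization.

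**Proposition 2.** *If $\mathrm P\ne\mathrm{PSPACE}$, then $\Lambda$ fails for a family of decidable sets.*

*Proof.* We construct a union $U$ of classes of $\mathcal W$ in stages. Order the strings $q$ by length and then lexicographically. We keep a bound on $q$, which increases at every stage. Once the bound has passed $q$, the set $U\cap G_q$ never changes. Initially $U$ is empty.

Enumerate all pairs $(h,h')$ of polynomially clocked machines. At the stage for $(h,h')$, search in parallel for:

- (a) an input showing that $h$ and $h'$ are not mutually inverse bijections between $S_u(\mathcal W)$ and $S_v(\mathcal W)$;
- (b) a class $K=K(q,Q)$, with $q$ beyond the current bound, and a $u$-slot $s$ such that exactly one of the slots $s$ and $h(s)$ lies over $K$.

Membership in a class is decidable, so the search is effective. It also terminates. Indeed, if (a) never occurs, then $h$ is a polynomially balanced bijection computable in polynomial time. By Proposition 1 and our assumption, it fails to respect infinitely many classes, so (b) occurs.

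In case (a), leave $U$ unchanged. In case (b), let $z$ be the vertex carrying the slot that lies outside $K$. Add $K$ to $U$ if $z\notin U$, and otherwise leave $U$ unchanged. Then raise the bound past $q$, and past the gadget containing $z$ if there is one.

Before this stage $K$ was disjoint from $U$. Hence, in case (b), exactly one of $s$ and $h(s)$ lies over $U$ from now on.

The final set $U$ is closed. It is decidable: vertices outside the gadgets are not in $U$, and for a vertex of $G_q$ we run the construction until the bound passes $q$. No bijection computable in polynomial time in both directions maps $S_u(U)$ onto $S_v(U)$.

Rename $\mathcal W$ so that it is standard. By Section 3, $U$ gives a decidable family that satisfies the hypotheses of $\Lambda$ but not its conclusion. ∎

*Proof of Theorem 1.* Suppose $\mathrm P=\mathrm{PSPACE}$, and let a family satisfy the hypotheses of a law valid for counting. It corresponds to a closed set in a feasible standard wiring.

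Theorem 2(1) supplies a solution $h$ such that $h$ and $h^{-1}$ have outputs of polynomial length and are computable in polynomial space. Under our assumption they can be computed bit by bit in polynomial time. So the family satisfies the conclusion, and (1) implies (2).

Clearly (2) implies (3). Proposition 2 shows that (3) implies (1), both for division and for every other law allowed in the theorem. ∎

## 6 Beyond Polynomial Time

### 6.1 Polynomial space

Section 4 uses only that the maps $f_\rho^{\pm1}$ have outputs of polynomial length and are computable in polynomial space. For isomorphisms of this kind, every law valid for counting therefore holds unconditionally. By the argument of Section 2.1, no other law holds.

### 6.2 Black boxes

The gadgets also give an unconditional lower bound when the given bijections are available only through queries. Let $\Lambda$ be as in Section 5. In $G_q$, take $\pi_q$ to be a single cycle of length $2^{|q|}$, and allow arbitrary labels $w_q(d)\in\Gamma$. Let $g(q)$ now denote the composite of the labels along the cycle. Each value of $f_\rho^{\pm1}$ depends on at most one label.

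Suppose a deterministic oracle algorithm computes a solution for every labelling, with a fixed balance exponent $b$. The proof of Proposition 1 finds an element $E(q)\neq g(q)$ from polynomially many values of that solution.

This computation must read every label of $G_q$. Otherwise we could change an unread label to make $g(q)=E(q)$, without changing the computation. So on some input of size polynomial in $|q|$, the algorithm makes at least $2^{|q|}/|q|^{O(1)}$ queries.

### 6.3 Remaining cases

Our lower bound does not cover integral laws, such as
$$2x=x+y\ \wedge\ x+y=2y\ \Longrightarrow\ x=y.$$
Nor does it cover laws that are not finitary, such as $x=3x\Rightarrow x=2x$. Both examples hold in polynomial time if $\mathrm P=\mathrm{PSPACE}$, but we have not proved the converses. We also do not claim that the sets in Proposition 2 can be chosen in P.

## 7 Related Work

### 7.1 Division of cardinals and equivalence types

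Tarski [Tar49] proves the division law without choice. Doyle and Conway [DC06] give a combinatorial proof and recount its history. Friedberg [Fri61] proves the law for recursive equivalence types. These results place no polynomial bound on the bijection produced.

Nerode and Remmel [NR90] introduced polynomial-time equivalence types and studied their arithmetic, chiefly for tally sets. Our lower bound depends on binary notation, which allows exponentially long paths among names of polynomial length.

Statement (2) of Theorem 1 is a transfer principle in the spirit of Nerode's for isols [Ner61], although the proofs are unrelated.

### 7.2 Bijective combinatorics

The involution principle of Garsia and Milne [GM81] cancels a common finite summand by following paths. Feldman and Propp [FP95] ask which cancellations can be performed canonically, without using the names of the elements. Our algorithms may use names freely, and the obstruction we find is computational.

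### 7.3 The Cantor–Bernstein theorem in polynomial time

The closest earlier result is due to Fenner, Kurtz and Royer [FKR04]. They show that $\mathrm P=\mathrm{PSPACE}$ if and only if any two sets that are polynomial-time one-one reducible to each other are isomorphic. The same holds for invertible reductions. Our Cantor–Bernstein example is a variant of their theorem.

We take from their work the plan of placing reversible computations along the chains of the given maps, reading information from an isomorphism, and diagonalizing.

Their graphs have degree at most two, whereas the wirings of general laws branch. The additional ingredients here are the balanced exhaustion of Section 4, which handles all laws valid for counting, and the use of fluxes to turn non-integrality into hardness in Section 5. The passage from a boundary estimate to a matching in Section 4 resembles the criteria of Laczkovich [Lac92] and Whyte [Why99] for bijections of bounded displacement.

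## References

[BH77] L. Berman and J. Hartmanis. On isomorphisms and density of NP and other complete sets. *SIAM J. Comput.* 6, 1977.

[BKS95] R. Beigel, M. Kummer and F. Stephan. Approximable sets. *Inform. and Comput.* 120, 1995.

[DC06] P. G. Doyle and J. H. Conway. Division by three. arXiv:math/0605779, 2006.

[FKR04] S. A. Fenner, S. A. Kurtz and J. S. Royer. Every polynomial-time 1-degree collapses if and only if P = PSPACE. *J. Symbolic Logic* 69, 2004.

[FP95] D. Feldman and J. Propp. Producing new bijections from old. *Adv. Math.* 113, 1995.

[Fri61] R. M. Friedberg. The uniqueness of finite division for recursive equivalence types. *Math. Z.* 75, 1961.

[GM81] A. M. Garsia and S. C. Milne. A Rogers–Ramanujan bijection. *J. Combin. Theory Ser. A* 31, 1981.

[Lac92] M. Laczkovich. Uniformly spread discrete sets in $\mathbb R^d$. *J. London Math. Soc.* 46, 1992.

[LMT00] K.-J. Lange, P. McKenzie and A. Tapp. Reversible space equals deterministic space. *J. Comput. System Sci.* 60, 2000.

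[Ner61] A. Nerode. Extensions to isols. *Ann. of Math.* 73, 1961.

[NR90] A. Nerode and J. B. Remmel. Polynomial time equivalence types. In *Logic and Computation*, Contemp. Math. 106, AMS, 1990.

[Ogi95] M. Ogihara. Polynomial-time membership comparable sets. *SIAM J. Comput.* 24, 1995.

[Sav70] W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. System Sci.* 4, 1970.

[SM73] L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. In *Proc. 5th STOC*, 1973.

[Tar49] A. Tarski. Cancellation laws in the arithmetic of cardinals. *Fund. Math.* 36, 1949.

[Why99] K. Whyte. Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture. *Duke Math. J.* 99, 1999.
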